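\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\M}{{\cal M}}
\newcommand{\G}{{\cal G}}
\newcommand{\D}{{\cal D}}
\newcommand{\C}{{\cal C}}
\newcommand{\Ord}{{\cal O}}
\newcommand{\SI}{\mathop{\textstyle\sum\hspace{-0.95em}\displaystyle\int}\nolimits}
\newcommand{\nn}{\nonumber\\}

\title{Tensor sum-integrals from a covariant dimension shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that inserting the Gram determinant of the full loop four-momenta into a vacuum sum-integral raises its dimension by two, up to a factor linear in $T\partial_T$. This holds for every loop order and topology. It reduces the three-loop tensor class $\M_{N,-j}$, for any rank $j$ and exactly in $d$, to $\lfloor j/2\rfloor+1$ scalar members of the same class. For the master $\M_{3,-2}$ of Ghi\c{s}oiu and Schr\"oder we obtain the constant term through zeta constants and four explicit series. Its value, $-5.85655377$, corrects the value $-5.8576594(1)$ now in use, and we account for the difference. At four loops, the identity eliminates one of the ten masters of the Yang--Mills pressure through its constant term.
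\end{abstract}

\section{Introduction}

At zero temperature, Lorentz invariance makes the numerators of multi-loop vacuum integrals a routine matter. In a heat bath they remain an obstacle, because projecting a tensor sub-diagram onto scalars produces factors $1/\mathbf p^2$ that belong to no propagator. The problem first arose in the three-loop pressure of hot gauge theory, where Arnold and Zhai \cite{AZ} could evaluate the tensor sum-integral $\M_{2,-2}$ thanks to an unexpected cancellation.

Ghi\c{s}oiu and Schr\"oder \cite{GS} avoided projectors by applying Tarasov's dimension shifts \cite{Tarasov} to the spatial integrals. They wrote $\M_{N,-2}$ in terms of five three-loop sum-integrals in $d$, $d+2$ and $d+4$ dimensions, four of which carry raised propagator powers or frequency numerators in their sub-loops. From these they computed $\M_{3,-2}$, with a partly numerical constant term. After an erratum prompted by Ref.~\cite{BCGS}, their result serves as input for the three-loop thermal masses of the Standard Model \cite{Chala} and for the four-loop gluon pressure \cite{CGL}.

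The toolbox has grown since. Two-loop sum-integrals are known to factorize \cite{DNS}, and sector decomposition gives three- and four-loop cases to a few digits \cite{Chala,CGL}. The work closest to ours is that of Tantary and Du \cite{TD}, who explain the Arnold--Zhai cancellation by a radial differential equation for the one-loop self-energy. For rank two, and for bubbles whose vacuum parts have been removed, they find a remainder proportional to $d-1-N$. This remainder is an integral of $\Pi_{00}^2/\mathbf p^2$, and they note that their convergence argument does not reach $N=3$.

Here we transfer a different zero-temperature tool, the dimension shift by a Gram determinant \cite{Baikov,Lee}. For the determinant of the spatial momenta the transfer is immediate. Our observation is that it also works for the determinant of the full four-momenta, which is a polynomial in the inverse propagators. The resulting identity, Eq.~\eqref{shift}, needs no one-loop sub-structure and holds at any loop order. We use it to obtain
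\begin{itemize}
\item a closed reduction of $\M_{N,-j}$ for all $N$ and $j$, Eq.~\eqref{rankj}, whose case $j=2$ contains the factor found in Ref.~\cite{TD} and identifies the remainder as an ordinary scalar sum-integral;
\item an exact expression for the constant term of $\M_{3,-2}$, Eq.~\eqref{mbar}, which shows that the published number is wrong in the third decimal;
\item a relation among the four-loop masters of the pressure, Eqs.~\eqref{four} and \eqref{Zpoles}.
\end{itemize}

Section~\ref{se:dec} derives the identity and the reductions, and isolates the poles of $\M_{3,-2}$. The finite remainder is split into non-zero modes (Sec.~\ref{se:nz}) and zero modes (Sec.~\ref{se:z}), and the result is assembled in Sec.~\ref{se:res}. Section~\ref{se:four} treats four loops and Sec.~\ref{se:con} concludes. Known input, sums and the comparison with Ref.~\cite{GS} are in the appendices.

\section{Decomposition of $\M_{N,-j}$}\label{se:dec}

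We write $P=(P_0,\mathbf p)$ with $P_0=2\pi nT$, and $\SI_P=T\sum_n\int d^d\mathbf p/(2\pi)^d$ with $d=3-2\e$. A prime excludes $n=0$. Sums and integrals are defined by analytic continuation, as usual in dimensional regularization. The class of interest is
\begin{equation}
\M_{N,-j}=\SI_{PQR}\frac{[(Q-R)^2]^j}{[P^2]^N\,Q^2(Q+P)^2\,R^2(R+P)^2}\,.
\end{equation}
We also need
\begin{equation}
I_s=\SI_P\frac1{[P^2]^s}\,,\qquad \Pi(P)=\SI_Q\frac1{Q^2(Q+P)^2}\,,\qquad L_N=\SI_P\frac{\Pi}{[P^2]^N}\,.
\end{equation}
For an $L$-loop quantity $X(d)$ let $X^+\equiv\D^+X\equiv(4\pi)^LX(d+2)$. The corresponding measure is $\SI_P^+=4\pi T\sum_n\int d^{d+2}\mathbf p/(2\pi)^{d+2}$. We abbreviate
\begin{equation}
\kappa=(4\pi e^\gamma T^2)^{-\e},\qquad \ell=\ln2\pi,\qquad Z_1=\frac{\zeta'(-1)}{\zeta(-1)},\qquad Z_2=\frac{\zeta''(-1)}{\zeta(-1)},
\end{equation}
and define $\gamma$ and $\gamma_1$ by $\zeta(1+x)=1/x+\gamma-\gamma_1x+\dots$.

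\subsection{A covariant dimension shift}

Let $f$ be any product of propagator powers and scalar products $P_i\cdot P_j$ of $L$ loop momenta, and let $\G=\det(P_i\cdot P_j)$. The lines may be bosonic or fermionic and may carry $T$-independent masses. We claim that
\begin{equation}\label{shift}
\boxed{\;\SI_{P_1\dots P_L}\G\,f=\frac{d(d-1)\cdots(d-L+2)}{2^L}\,\big(d+1-T\partial_T\big)\,\D^+\SI_{P_1\dots P_L}f\;}
\end{equation}
where the product in front has $L-1$ factors.

Every such $f$ arises from the Gaussian $\exp(-\sum A_{ij}P_i\cdot P_j)$, with $A$ positive definite, by differentiating in $A_{ij}$ and integrating over Schwinger parameters. These operations commute with $\D^+$ and $T\partial_T$. It therefore suffices to treat the Gaussian, and we do so at fixed Matsubara indices. Let $\omega$ be the vector of the $L$ frequencies. The spatial integrals give
\begin{equation}
E=T^L(4\pi)^{-Ld/2}(\det A)^{-d/2}e^{-\omega^TA\omega},
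\end{equation}
so that
\begin{equation}\label{Eprop}
\D^+E=E/\det A\,,\qquad T\partial_TE=(L-2\omega^TA\omega)E\,.
\end{equation}

To average $\G$, substitute $P=A^{-1/2}OP'$, with $O$ orthogonal and chosen such that only $P_1'$ has a frequency component. The square of that component is $\omega^TA\omega$, and
\begin{equation}
\G\det A=\det(\mathbf p_i'\cdot\mathbf p_j')_{i,j\ge1}+\omega^TA\omega\,\det(\mathbf p_i'\cdot\mathbf p_j')_{i,j\ge2}\,.
\end{equation}
The $\mathbf p_i'$ are independent, with weights $e^{-\mathbf p_i'^2}$. By Gram--Schmidt orthogonalization, the Gram determinant of $k$ such vectors has mean $2^{-k}d(d-1)\cdots(d-k+1)$. Wick's theorem makes this mean a polynomial in $d$, so the formula holds for all $d$. Inserting $\G$ thus multiplies $E$ by
\begin{equation}
\frac{d(d-1)\cdots(d-L+2)}{2^L\det A}\,\big(d-L+1+2\omega^TA\omega\big)\,.
\end{equation}
Together with Eq.~\eqref{Eprop}, this proves Eq.~\eqref{shift}.

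For massless lines, $T\partial_T$ is the mass dimension $\Delta$ of the left-hand side. It stays the same when Eq.~\eqref{shift} is iterated. In terms of Pochhammer symbols,
\begin{equation}\label{iter}
\SI\G^kf=\Big(\frac{d+1-\Delta}2\Big)_k\;\prod_{i=0}^{L-2}\Big(\frac{d-i}2\Big)_k\;(\D^+)^k\SI f\,.
\end{equation}
Contributions to the pressure have $\Delta=4-2L\e$. For them the first factor is $\Ord(\e)$, so a Gram numerator is fixed through $\e^0$ by the poles of the shifted sum-integral alone. This extends the Arnold--Zhai cancellation to all loop orders and topologies.

\subsection{Rank two}\label{se:two}

Set $K=Q+P/2$ and write $[X]=\SI_QX/\big(Q^2(Q+P)^2\big)$. The shift $Q\to-P-Q$ reverses $K$, so odd moments vanish. Cancelling propagators gives
\begin{equation}\label{mom}
[K^2]=I_1-\tfrac14P^2\Pi\,,\qquad [K^4]=\tfrac1{16}P^4\Pi\,,\qquad [(K\cdot P)K^\mu]=\tfrac12I_1P^\mu\,.
\end{equation}
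Hence $t^{\mu\nu}=[K^\mu K^\nu]$ has the eigenvector $P$ with eigenvalue $I_1/2$. Let $\sigma_k$ be the elementary symmetric functions of its block transverse to $P$, defined from traces by Newton's formulae. In particular $\sigma_1=\frac12I_1-\frac14P^2\Pi$. For $k$ bubbles with momenta $K_1,\dots,K_k$ we have $\G=P^2\det(K_{i\perp}\cdot K_{j\perp})$. Expanding this determinant over permutations, and taking the bracket in each bubble, yields
\begin{equation}\label{gramsigma}
[\G]=k!\,P^2\sigma_k\,.
\end{equation}

The numerator of $\M_{N,-2}$ is $(K_1-K_2)^4$. Since ${\rm tr}\,t^2=\frac14I_1^2+\sigma_1^2-2\sigma_2$, its bracket is
\begin{equation}\label{num2}
2[K^4]\Pi+2[K^2]^2+4\,{\rm tr}\,t^2=\tfrac12P^4\Pi^2-2I_1P^2\Pi+4I_1^2-8\sigma_2\,.
\end{equation}
We apply Eqs.~\eqref{gramsigma} and \eqref{shift} to the last term, with $L=3$ and $\Delta=3d-1-2N$. The result is exact in $d$:
\begin{equation}\label{rank2}
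\boxed{\;\M_{N,-2}=\tfrac12\M_{N-2,0}+d(d-1)(d-1-N)\,\M^+_{N+1,0}-2I_1L_{N-1}+4I_1^2I_N\;}
\end{equation}
Two scalar members of the original class replace the five three-loop sum-integrals of Ref.~\cite{GS}.

\subsection{Arbitrary rank}

Let $N$ be an integer, and suppose that a term of the numerator cancels a bubble propagator, say $(Q+P)^2$. The $Q$ loop is then a tadpole with a polynomial numerator. It leaves two-loop sum-integrals with integer indices and frequency numerators, and by Ref.~\cite{DNS} these are sums of products of one-loop tadpoles with coefficients rational in $d$. Such terms are therefore known in closed form, and we write $\simeq$ for equality up to them.

Put $x=(Q-R)^2/P^2$. Modulo the four bubble propagators we have $K_i\cdot P=0$ and $K_i^2=-P^2/4$. It follows that $4\G/P^6\simeq-x(1+x)$, and that the symmetry $K_1\to-K_1$ acts as $x\to-1-x$. Waring's formula for the numbers $-x$ and $1+x$, whose sum is one, gives for $j\ge1$
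\begin{equation}
x^j\simeq\frac{x^j+(-1-x)^j}2\simeq\frac12\sum_{k=0}^{\lfloor j/2\rfloor}(-1)^{j+k}\frac j{j-k}\binom{j-k}k\Big(\frac{4\G}{P^6}\Big)^k .
\end{equation}
Now use Eq.~\eqref{iter}, with $(d+1-\Delta)/2=N-j+3-d$ and $4^k(\frac d2)_k(\frac{d-1}2)_k=(d-1)_{2k}$:
\begin{equation}\label{rankj}
\M_{N,-j}\simeq\sum_{k=0}^{\lfloor j/2\rfloor}\frac{(-1)^{j+k}\,j}{2(j-k)}\binom{j-k}k(d-1)_{2k}\,(N-j+3-d)_k\,(\D^+)^k\M_{N-j+3k,0}\,.
\end{equation}
This solves the tensor reduction for the whole class.

\subsection{Splitting off the poles of $\M_{3,-2}$}\label{se:poles}

For $N=3$, Eq.~\eqref{rank2} contains the known $\M_{1,0}$ (App.~\ref{se:std}) and $\M^+_{4,0}$. To treat the latter, define
\begin{equation}
\varphi=\frac{\Pi^+}{P^2}+\frac{I_2}6=\varphi^B+\varphi^T,
\end{equation}
where $\varphi^T$ is the thermal part of $\Pi^+/P^2$. With the vacuum bubble of Eq.~\eqref{IG},
\begin{equation}\label{phiB}
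\varphi^B=\frac{I_2}6-\frac{\kappa\,\beta}{6\e(4\pi)^2}\Big(\frac{(4\pi T)^2}{P^2}\Big)^{\e},\qquad
\beta=\frac{1-\frac{\pi^2}{12}\e^2+\dots}{(1-\frac23\e)(1-2\e)}\,.
\end{equation}
The poles cancel, so $\varphi$ is finite. At large $P$ one has $\varphi^T=2I_1^+/P^4+\Ord(P^{-6})$, cf.\ Eq.~\eqref{bose} below.

At $P_0=0$ we separate the mode $Q_0=0$ and expand the others in $p^2$ after Feynman parametrization. With $I_s^+=I_{s-1}/(s-1)$,
\begin{equation}\label{static}
\varphi(0,\mathbf p)=4\pi TG(d+2)\,p^{-1-2\e}+\frac{I_1}{p^2}-\sum_{i\ge1}\frac{(i+1)!^2}{(2i+3)!}\,I_{i+2}\,(-p^2)^i\,,
\end{equation}
where $4\pi G(5)=-1/32$. The term $I_2/6$ was chosen to cancel the constant in this expansion.

Consider now $Y=\SI_P^+\varphi^2/P^4$. Its part $(\varphi^B)^2$ is finite, because the tadpole $I_s^+$ is analytic near $s=2$ and the two powers of $1/\e$ multiply a second difference in $s$. The other parts converge in the ultraviolet. In the infrared, Eq.~\eqref{static} produces only powers, and no term $dp/p$. Thus $Y$ is finite and may be computed at $\e=0$, with power divergences dropped.

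Expanding the square gives $\M_{4,0}^+=Y-\frac13I_2L_3^+-\frac1{36}I_1I_2^2$. With Eq.~\eqref{L} we arrive at
\begin{align}\label{master}
\M_{3,-2}&=\tfrac12\M_{1,0}+\rho\,I_1I_2^2+4I_1^2I_3+d(d-1)(d-4)\,Y\,,\\
\rho&=\frac2{(d-2)(d-5)}+d(d-1)(d-4)\Big[\frac2{3d(d-5)}-\frac1{36}\Big]=-\frac16-\frac{17}{18}\e-\frac{43}9\e^2+\dots\nonumber
\end{align}

In the next two sections we set $\e=0$, measure momenta in units of $2\pi T$ and write $\phi=(4\pi)^2\varphi$. Then $Y=yT^2/(4\pi)^4$, with
\begin{equation}\label{y}
y=\frac2{3\pi}\sum_{n\in\mathbb Z}\int_0^\infty\!dp\,\frac{p^4\phi^2}{P^4}=y_{BB}+y_{BT}+y_{TT}+y_0\,,\qquad
\phi^B=\frac16\Big(\ln\frac{P^2}4+2\gamma-\frac83\Big).
\end{equation}
Here $y_0$ is the term $n=0$. The other three come from $(\phi^B)^2$, $2\phi^B\phi^T$ and $(\phi^T)^2$ at $n\ne0$. Along the way we also evaluate the constants $A$, $B$, $C$ of $\M_{1,0}$, which Ref.~\cite{S} gives as integrals.

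\section{Non-zero modes}\label{se:nz}

\subsection{Two vacuum factors}

The logarithms are generated by $-\partial_\delta$ acting on $(4\pi T)^{2\delta}I^+_{2+\delta}$. Equation~\eqref{I12} gives
\begin{equation}\label{yBB}
y_{BB}=\frac1{432}\Big[\Big(2Z_1-2\gamma+\frac{11}3\Big)^2+4Z_2-4Z_1^2+\frac{\pi^2}3+5\Big]=0.107774758\,.
\end{equation}

\subsection{One vacuum and one thermal factor}

For $n>0$ the thermal part of the bubble is
\begin{equation}\label{bose}
\Pi^T=2\int\frac{d^d\mathbf q}{(2\pi)^d}\,\frac1{q\,(e^{2\pi q}-1)}\,{\rm Re}\,\frac1{(P+Q)^2}\,,\qquad Q=(iq,\mathbf q)\,.
\end{equation}
Because $Q^2=0$, one Feynman parameter gives
\begin{equation}
\int\frac{d^d\mathbf p}{(2\pi)^d}\frac1{[P^2]^s(P+Q)^2}=\frac{\Gamma(s+1-\frac d2)}{(4\pi)^{d/2}\Gamma(s)}\int_0^1\!dx\,\frac{(1-x)^{s-1}}{(n+ixq)^{2s+2-d}}\,.
\end{equation}
The cases $(d,s)=(3,1+\delta)$ and $(5,3+\delta)$ are related by two integrations by parts:
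\begin{equation}
{\rm Re}\int_0^1\!dx\,(1-x)^\delta\Big[\frac1{(n+ixq)^{1+2\delta}}-\frac1{n^{1+2\delta}}\Big]
=-\frac{2q^2(1+2\delta)}{2+\delta}\,{\rm Re}\int_0^1\!\frac{dx\,(1-x)^{2+\delta}}{(n+ixq)^{3+2\delta}}\,.
\end{equation}
The shift $\D^+$ multiplies the radial $q$ measure by $\frac23q^2$. Collecting the factors,
\begin{equation}\label{Theta}
\SI_P^{+\prime}\frac{\varphi^T}{P^4}\Big(\frac4{P^2}\Big)^\delta
=\frac{-1}{6(1+\delta)}\SI_P'\frac{\Pi^T-2I_1/P^2}{P^2}\Big(\frac4{P^2}\Big)^\delta
\equiv-\frac{T^2}{(4\pi)^2}\frac{\Theta(\delta)}{6(1+\delta)}\,.
\end{equation}
The same function defines the constant $C=3\gamma\Theta(0)-3\Theta'(0)$ of $\M_{1,0}$. In App.~\ref{se:sums} we show that
\begin{align}
\Theta(0)&=\ell-\tfrac13(1+\gamma+2Z_1)\,,\nn
C&=3-\tfrac{\pi^2}2-2\gamma+2\gamma^2+4\gamma_1+3\gamma\ell-3\ell^2+(3-2\gamma)Z_1+2Z_2=0.003496041\,.\label{Cres}
\end{align}
Acting with $\frac13(-\partial_\delta+2\gamma-\frac83)$ on Eq.~\eqref{Theta} at $\delta=0$, we find
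\begin{equation}\label{yBT}
y_{BT}=-\frac C{54}+\frac1{18}\Big(\frac53-\gamma\Big)\Theta(0)=-0.000744477\,.
\end{equation}

\subsection{Two thermal factors}

Here we use Gegenbauer orthogonality, a familiar device at zero temperature \cite{CKT}. Let $p=n\tan\theta$ and $u=\cos2\theta$, and let $x$ be the cosine of the angle between $\mathbf p$ and $\mathbf q$. Then
\begin{equation}
(P+Q)^2=P^2\big[1+iq(1+w)/n\big]\,,\qquad w=\cos2\theta-ix\sin2\theta\,.
\end{equation}
By Laplace's integral, the $d$-dimensional angular average of $w^k$ is
\begin{equation}
\langle w^k\rangle_d=\hat C_k(u)\equiv C_k^{\lambda}(u)/C_k^{\lambda}(1)\,,\qquad\lambda=\tfrac{d-1}2\,.
\end{equation}
Introduce Binet's function $\mu(z)=\ln\Gamma(z)-(z-\frac12)\ln z+z-\frac\ell2$, and $\nu(z)=\mu(z)-\frac1{12z}$. Binet's second formula gives
\begin{equation}\label{fn}
f_n(w)\equiv\int_0^\infty\frac{dq}{e^{2\pi q}-1}\,\frac{q^3}{1+q^2/z^2}=\frac{z^4}2\,\nu'(z)\equiv\sum_{k\ge0}c_k(n)\,w^k\,,\qquad z=\frac n{1+w}\,.
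\end{equation}
The disc $|w|\le1$ corresponds to ${\rm Re}\,z\ge n/2$, where Stirling's expansion is uniform. So $f_n$ is smooth on the closed disc, and the $c_k$ fall faster than any power of $k$. Since $x\to-x$ conjugates $w$, Eq.~\eqref{bose} becomes
\begin{equation}
(4\pi)^2\Pi^T=\frac2{3P^2}-\frac{16}{n^2P^2}\big\langle(1+w)^2f_n\big\rangle_3\,,\qquad
\phi^T=\frac{32}{3P^4}\,\langle f_n\rangle_5\,.
\end{equation}

In $y_{TT}$ the measure is $p^4dp/P^{12}=(1+u)\sin^42\theta\,d\theta/(32n^7)$, which is $1+u$ times the Gegenbauer weight for $\lambda=2$. For the normalized weight, the only non-zero averages are
\begin{equation}
\overline{\hat C_k^2}=\frac{12}{(k+1)(k+2)^2(k+3)}\,,\qquad
\overline{u\,\hat C_k\hat C_{k+1}}=\frac6{(k+2)^2(k+3)^2}\,.
\end{equation}
Therefore
\begin{equation}\label{R5}
y_{TT}=R_5\equiv\frac{32}3\sum_{n\ge1}\frac1{n^7}\sum_{k\ge0}\Big[\frac{c_k^2}{(k+1)(k+2)^2(k+3)}+\frac{c_kc_{k+1}}{(k+2)^2(k+3)^2}\Big].
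\end{equation}

In $B=\frac2\pi\sum_{n\ge1}\int dp\,p^2[(4\pi)^2\Pi^T]^2/P^2$ the measure is $p^2dp/P^6=\sin^22\theta\,d\theta/(4n^3)$. This is the weight for $\lambda=1$, with $\overline{\hat C_k^2}=(k+1)^{-2}$. With $c_{-1}=c_{-2}=0$,
\begin{equation}\label{R3}
B=\frac{\zeta(3)}{18}-\frac43\sum_{n\ge1}\frac{\nu'(n)}n+R_3\,,\qquad
R_3\equiv32\sum_{n\ge1}\frac1{n^7}\sum_{k\ge0}\Big(\frac{c_k+2c_{k-1}+c_{k-2}}{k+1}\Big)^2 .
\end{equation}
In terms of harmonic numbers, $\nu'(n)=H_n-\gamma-\ln n-\frac1{2n}+\frac1{12n^2}$ and $\sum_{n\le M}(H_n-\frac1{2n})/n=\frac12H_M^2$. The single sum is therefore $\frac1{12}\zeta(3)-\frac12\gamma^2-\gamma_1$, and
\begin{equation}\label{Bres}
B=\tfrac23\gamma^2+\tfrac43\gamma_1-\tfrac1{18}\zeta(3)+R_3\,.
\end{equation}

\section{Zero modes}\label{se:z}

\subsection{Mellin representation}

With $v=p/2$, Eq.~\eqref{static} reads
\begin{equation}
\phi=\frac1{12v^2}-\frac\pi{8v}-\sum_{i\ge1}\frac{\zeta(2i+1)(-v^2)^i}{(2i+1)(2i+3)}\,.
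\end{equation}
Let $\int_{(a)}$ denote $\frac1{2\pi i}$ times the integral along the vertical line with real part $a$. The last term, continued to all $v>0$, is
\begin{equation}
\int_{(1)}ds\,F(s)\,v^s\,,\qquad F(s)=\frac{\pi\,\zeta(1+s)}{2\sin(\pi s/2)\,(s+1)(s+3)}\,.
\end{equation}
The residue at $s=0$ is $\phi^B=\frac13(\ln v+\gamma-\frac43)$. Hence $\phi=\hat\phi+\frac1{12v^2}-\frac\pi{8v}+\phi^B$, where $\hat\phi=\int_{(-1/2)}ds\,F(s)v^s$ is square integrable.

We insert a factor $v^\eta$ into $y_0=\frac4{3\pi}\int dv\,\phi^2$. By Sec.~\ref{se:poles} the result is regular at $\eta=0$. Terms without $\hat\phi$ are scale-free, and $\hat\phi^2$ is handled by Parseval's formula. The terms linear in $\hat\phi$ are
\begin{equation}
\tfrac16F(1-\eta)-\tfrac\pi4F(-\eta)+\tfrac23\big(\partial_\eta+\gamma-\tfrac43\big)F(-1-\eta)\;\to\;\tfrac16F(1)+2\mathop{\rm Res}_{s=0}F(s)F(-1-s)\,.
\end{equation}

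The result involves the function
\begin{align}
h(u)&=h(1-u)=\frac{2\pi\,\zeta(u)\zeta(1-u)}{\sin\pi u}=\frac{\exp(e_1u+e_2u^2+\dots)}{u^2}\,,\nn
e_1&=\ell-\gamma\,,\qquad e_2=\tfrac{5\pi^2}{24}-\gamma^2-2\gamma_1\,,
\end{align}
where we used $\zeta''(0)=\gamma_1+\frac12\gamma^2-\frac{\pi^2}{24}-\frac12\ell^2$. Indeed, with $u=1+s$,
\begin{equation}
F(s)F(-1-s)=\frac{\pi\,h(u)}{4u(1-u)(u+2)(3-u)}\,.
\end{equation}
Partial fractions then give
\begin{equation}\label{y0}
y_0=\frac{W_{1/2}-W_{5/2}}{18}+\frac{\pi^2}{432}-\frac19\Big[e_2+\frac{49}{72}+\frac12\Big(e_1+\frac56\Big)^2\Big],\qquad
W_a\equiv\int_{(1/2)}\frac{du\,h(u)}{a^2-(u-\frac12)^2}\,.
\end{equation}
The constant $A$ of Eq.~\eqref{AC} is of the same kind. The function $\ln[(1-e^{-t})/t]$ has the Mellin transform $-\Gamma(s)\zeta(1+s)$ for $-1<{\rm Re}\,s<0$, so Parseval's formula gives $A=2W_{1/2}$.

\subsection{Conversion to series}

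By symmetry, $aW_a=\int_{(1/2)}du\,h(u)/(a+\frac12-u)$. We move the line past $u=1$ to ${\rm Re}\,u=\frac32$. There Binet's formula gives $h(u)=-2\zeta(u)\int_0^\infty dx\,x^{u-1}\mu'(x)$, and $\zeta(u)=\sum n^{-u}$ can be integrated term by term. Including the residue at $u=1$,
\begin{align}
W_{1/2}&=e_1^2+2e_2-4S_1\,,& S_1&\equiv\sum_{n\ge1}\frac{\mu(n)}n\,,\nn
W_{5/2}&=\frac{e_1}5-\frac1{10}-\frac45S_3\,,& S_3&\equiv\sum_{n\ge1}\frac1{n^3}\int_0^n\!dx\,x^2\mu'(x)\,.\label{S13}
\end{align}
The values of App.~\ref{se:sums} give $W_{1/2}=4.788153085$, $W_{5/2}=0.238993401$ and $y_0=-0.251265253$.

\section{Result for $\M_{3,-2}$}\label{se:res}

We insert Eqs.~\eqref{yBB}, \eqref{yBT}, \eqref{R5} and \eqref{y0} into Eq.~\eqref{master}, together with Eq.~\eqref{M10} and our expressions for $A$, $B$ and $C$. This yields
\begin{equation}\label{final}
\M_{3,-2}=\frac{T^2\kappa^3}{(4\pi)^4}\Big[-\frac5{36\e^2}-\frac1\e\Big(\frac{59}{216}+\frac59\gamma+\frac5{18}Z_1\Big)+\bar m+\Ord(\e)\Big],
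\end{equation}
with the exact constant
\begin{align}\label{mbar}
\bar m={}&-\frac{2117}{810}+\frac{13\pi^2}{432}+\frac{\zeta(3)}{36}+\frac\gamma{135}+\frac\ell{15}+\frac23\big(\ell^2-2\gamma\ell-\gamma^2\big)+\frac29\gamma_1\nn
&-\Big(\frac{185}{108}+\frac49\gamma\Big)Z_1-\frac{11}{18}Z_2-\frac83S_1-\frac4{15}S_3+\frac12R_3-6R_5\,.
\end{align}
The four series are defined in Eqs.~\eqref{R5}, \eqref{R3} and \eqref{S13}. Their values are
\begin{align}\label{vals}
S_1&=0.1345891965\,,& S_3&=-0.1085764012\,,\nn
R_3&=4.89363\times10^{-4}\,,& R_5&=7.4347\times10^{-6}\,.
\end{align}
The four terms of Eq.~\eqref{master} contribute, in order,
\begin{equation}
\bar m=-6.94376609-1.61982711+0.06678094+0.86536523=-7.63144703\,.
\end{equation}
Reference~\cite{GS} extracts $(4\pi T^2)^{-3\e}$ in place of $\kappa^3$. In that normalization the constant is
\begin{equation}\label{m}
\boxed{\;m=\bar m+\tfrac{59}{72}\gamma+\tfrac{25}{24}\gamma^2+\tfrac56\gamma Z_1=-5.85655377\;}
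\end{equation}
Both poles agree with Ref.~\cite{GS} as amended by its erratum. The constant given there, $-5.8576594(1)$, does not. In App.~\ref{se:checks} we trace the whole difference to two of its numerical ingredients.

\section{A relation among four-loop masters}\label{se:four}

The hard $g^6$ pressure of Yang--Mills theory requires ten non-factorizing sum-integrals \cite{NS}. In the basis of Ref.~\cite{CGL}, three of them are rings of three bubbles:
\begin{align}
\C_1&=\SI_P\Pi^3\,,\qquad \C_4=\SI_P\frac{\Pi\,[(K_1-K_2)^4]}{P^4}\,,\nn
\C_5&=\SI_P\frac{[(K_1-K_2)^2(K_2-K_3)^2(K_3-K_1)^2]}{P^6}\,.
\end{align}
By Eq.~\eqref{mom} and Newton's formulae, the last bracket equals
\begin{equation}
6[K^4][K^2]\Pi+2[K^2]^3-8\,{\rm tr}\,t^3=24(\sigma_1\sigma_2-\sigma_3)\,.
\end{equation}
We eliminate $\sigma_2$ with Eq.~\eqref{num2}. For $\sigma_3$ we use Eqs.~\eqref{gramsigma} and \eqref{shift}, with $L=4$ and $\Delta=4d-8$. Exactly in $d$,
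\begin{align}\label{four}
\C_5-\tfrac34\C_4+\tfrac38\C_1={}&I_1\big(\tfrac94\M_{1,0}-\tfrac32\M_{3,-2}-6I_1L_2+6I_1^2I_3\big)\nn
&+\tfrac34d(d-1)(d-2)(d-3)\,{\cal Z}\,,\qquad\quad {\cal Z}=\D^+\SI_P\frac{\Pi^3}{P^8}\,.
\end{align}

Only the poles of $\cal Z$ are needed. Substituting $\Pi^+/P^2=\varphi-I_2/6$,
\begin{equation}
{\cal Z}=-\tfrac12I_2\M_{3,0}^+-\tfrac1{12}I_2^2L_2^+-\tfrac1{216}I_2^3I_1^++\SI_P^+\frac{\varphi^3}{P^2}\,.
\end{equation}
As in Sec.~\ref{se:poles}, the poles of the last term come from logarithmic divergences, of which there are two. In the infrared, the cube of the first term of Eq.~\eqref{static} gives
\begin{equation}
\frac T{3\pi^2}\Big(-\frac T{32}\Big)^3\int_0\frac{dp}{p^{1+8\e}}=\frac{T^4}{(4\pi)^4}\,\frac{\pi^2}{3072\,\e}+\Ord(1)\,.
\end{equation}
In the ultraviolet we have $6I_1^+\SI_P^+(\varphi^B)^2/P^6$, a sum of three tadpoles. By Eqs.~\eqref{phiB} and \eqref{I12}, and up to $\Ord(1)$, it equals $\kappa^3I_1^+/[216(4\pi)^6\e^3]$ times
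\begin{equation}
18z_1^3-\frac{18\beta z_1z_2(1-\frac{\pi^2}{12}\e^2)}{(1+\e)(1+\frac\e2)}+\frac{6\beta^2z_3(1-\frac{\pi^2}3\e^2)}{(1+\e)(1+2\e)}
=z_1^3\Big(6-7\e-\frac{11}2\e^2+\dots\Big).
\end{equation}
Here $z_k=2k\e\,\zeta(1+2k\e)\,g(k\e)$, so that $I_2=\kappa z_1/[(4\pi)^2\e]$. Altogether,
\begin{equation}\label{Zpoles}
{\cal Z}=-\frac{I_2\M_{3,0}^+}2+\frac{I_1^2I_2^2}{12d(d-3)}+\frac{I_1^+I_2^3}{216}\Big(5-7\e-\frac{11}2\e^2\Big)+\frac{T^4}{(4\pi)^4}\frac{\pi^2}{3072\,\e}+\Ord(1)\,.
\end{equation}
Finally, Eq.~\eqref{rank2} at $N=2$ states that $d(d-1)(d-3)\M_{3,0}^+=\M_{2,-2}-\frac12\M_{0,0}-4I_1^2I_2$. Through its constant term, $\C_5$ is thus fixed by sum-integrals that the pressure requires anyway.

For a numerical statement we adopt the $\overline{\rm MS}$ convention of Ref.~\cite{CGL} at $\bar\mu=2\pi T$, which replaces $\kappa$ by $4^{-\e}$. The known three-loop results \cite{AZ,S} read
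\begin{equation}
\M_{2,-2}-\tfrac12\M_{0,0}=\frac{T^4}{(4\pi)^2}\Big[\frac{13}{432\,\e}+0.203842+\xi\,\e+\dots\Big],
\end{equation}
which defines $\xi$. Then
\begin{equation}\label{fournum}
\C_5-\tfrac34\C_4+\tfrac38\C_1=\frac{T^4}{(4\pi)^4}\Big[-\frac{175}{3456\,\e^2}-\frac{0.40393}\e-2.5983-\frac38\,\xi+\Ord(\e)\Big].
\end{equation}
Tables 1 and 2 of Ref.~\cite{CGL} give $-0.05066(8)$ and $-0.4039(8)$ for the two pole coefficients, in agreement. That paper also gives $\xi=0.74(5)$, and the constants $13.67(1)$ and $7.643(1)$ for $\C_1$ and $\C_4$. With these inputs, the constant of $\C_5$ is $-2.27(2)$. The direct evaluation quoted there is $-2(1)$, the least precise entry of the table.

\section{Conclusions}\label{se:con}

The Gram-determinant form of the dimension shift survives at finite temperature, with one factor $d+1$ replaced by $d+1-T\partial_T$. It removes the numerators of the class $\M_{N,-j}$ at any rank, and it relates four-loop masters that had been evaluated separately.

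For $\M_{3,-2}$, no numerical integration remains and the constant term is corrected. The Yang--Mills Debye mass is unaffected, since there $\M_{3,-2}$ is multiplied by $d-3$ \cite{GMS}. In the pressure, the correction is far below the present Monte Carlo errors.

We have not reduced $S_1$, $S_3$, $R_3$ and $R_5$ to known constants, and the number quoted for $\C_5$ rests on the numerical input of Ref.~\cite{CGL}. Equation~\eqref{shift} applies equally to the other four-loop topologies and to fermionic sum-integrals, which are the natural next targets.

\appendix

\section{Standard integrals}\label{se:std}

The tadpole, and the massless bubble $G(d)\,p^{d-4}$ in $d$ continuous dimensions, are given by
\begin{equation}\label{IG}
I_s=\frac{2T\,\zeta(2s-d)\,\Gamma(s-\frac d2)}{(2\pi T)^{2s-d}(4\pi)^{d/2}\,\Gamma(s)}\,,\qquad
G(d)=\frac{\Gamma(\frac d2-1)^2\,\Gamma(2-\frac d2)}{(4\pi)^{d/2}\,\Gamma(d-2)}\,.
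\end{equation}
With $x=\e+\delta$ and $g(x)=(4e^\gamma)^x\,\Gamma(\frac12+x)/\sqrt\pi=1+\frac{\pi^2}4x^2+\dots$, this gives
\begin{align}\label{I12}
(4\pi T)^{2\delta}I_{1+\delta}&=\frac{\kappa T^2}{12}\,\frac{\zeta(2x-1)}{\zeta(-1)}\,\frac{g(x)\,e^{-\gamma\delta}}{(1-2x)\Gamma(1+\delta)}\,,\nn
(4\pi T)^{2\delta}I_{2+\delta}&=\frac{2\kappa}{(4\pi)^2}\,\frac{\zeta(1+2x)\,g(x)\,e^{-\gamma\delta}}{\Gamma(2+\delta)}\,.
\end{align}
At two loops \cite{GS,DNS}, $L_1=0$ and
\begin{align}\label{L}
L_2&=-\frac{I_2^2}{(d-2)(d-5)}\,,& L_3&=-\frac{4I_2I_3}{(d-2)(d-7)}\,,\nn
L_2^+&=-\frac{I_1^2}{d(d-3)}\,,& L_3^+&=-\frac{2I_1I_2}{d(d-5)}\,.
\end{align}

The scalar spectacles were computed in Ref.~\cite{AK}. We use the form given in Sec.~2 of Ref.~\cite{S}:
\begin{align}\label{M10}
\M_{1,0}&=\frac{T^2\kappa^3}{(4\pi)^4}\Big[-\frac1{4\e^2}-\frac1\e\Big(\frac13+\gamma+\frac{Z_1}2\Big)-\frac V{12}+A+B-\frac23C+\Ord(\e)\Big],\\
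V&=46+\tfrac{45}4\pi^2-8\gamma-16\gamma^2-104\gamma_1+24\ell^2-24\gamma\ell+(24+16\gamma)Z_1+2Z_2\,.\nonumber
\end{align}
Here $BT^2/(4\pi)^4=\SI'_P(\Pi^T)^2/P^2$ at $d=3$, and $C$ is the combination defined below Eq.~\eqref{Theta}. With ${\cal L}(x)=\coth x-\frac1x-\frac x3$, that reference derives
\begin{equation}\label{AC}
A=4\int_0^\infty\frac{dt}{t^2}\ln^2\frac{1-e^{-t}}t\,,\qquad
C=6\sum_{n\ge1}\int_0^\infty\frac{dx}x\,{\cal L}(x)\Big[e^{-2nx}\ln\frac n{2x}-{\rm Ei}(-2nx)\Big].
\end{equation}

\section{Evaluation of the sums}\label{se:sums}

\subsection{Closed forms for $\Theta(0)$ and $C$}

We have ${\cal L}(t/2)=\frac2{e^t-1}+1-\frac2t-\frac t6$. Integrating term by term at large $a$ and continuing,
\begin{equation}
U(a)\equiv\int_0^\infty\!dt\,\frac{t^{a-1}{\cal L}(t/2)}{e^t-1}=\Gamma(a)\Big[\frac{2(2-a)}{1-a}\zeta(a-1)-\zeta(a)-\frac a6\zeta(1+a)\Big].
\end{equation}
The Fourier representation $(4\pi)^2(\Pi^T-2I_1/P^2)=\frac2p\int_0^\infty\frac{dx}x\sin(px)\,e^{-|n|x}{\cal L}(x)$ of Ref.~\cite{AZ} gives $\Theta(0)=2U(0)$.

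Next write $C=6(t_1-t_2+t_3)$, for the terms of Eq.~\eqref{AC} with $\ln n$, $\ln2x$ and Ei. By Binet's first formula, $t_1=2\sum\nu(n)\ln n$. The identity $2\sum_{n\le M}\ln n\,\ln n!=(\ln M!)^2+\sum_{n\le M}\ln^2n$ implies
\begin{equation}
\sum_{n\le M}\mu(n)\ln n=\tfrac12\big(\ln M!-\tfrac\ell2\big)^2-\tfrac18\ell^2+\sum_{n\le M}n(\ln n-\ln^2n)\,,
\end{equation}
and the limit follows from the Euler--Maclaurin formula. The second term is $t_2=U'(0)$. For the third, inserting ${\cal L}(x)=\int_{(2)}ds\,2^{1+s}\Gamma(-s)\zeta(-s)x^s$ gives
\begin{equation}
t_3=-\int_{(2)}ds\,\frac{2\pi\,\zeta(s)\zeta(-s)}{s^2\sin\pi s}\,.
\end{equation}
The integrand is odd, so $t_3$ is half the sum of the residues at $s=0,\pm1$. The results are
\begin{align}
t_1&=\tfrac16(Z_1+Z_2-\gamma_1)-\tfrac14\ell^2\,,\nn
t_2&=-\tfrac16(1+Z_1+Z_2)-\tfrac13\gamma_1+\tfrac14(\ell^2-\gamma^2)+\tfrac{\pi^2}{48}-\tfrac12\gamma\,\Theta(0)\,,\nn
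t_3&=\tfrac16(2+Z_1-\gamma)+\tfrac12\gamma_1+\tfrac14\gamma^2-\tfrac{\pi^2}{16}\,,
\end{align}
and they combine to Eq.~\eqref{Cres}.

\subsection{The four series}

In each series we keep a few terms exactly and sum the tail with Stirling's expansion,
\[
\nu(z)\sim-\frac1{360z^3}+\frac1{1260z^5}-\frac1{1680z^7}+\dots\,.
\]
This can be done by hand. The number of digits quoted is based on the size of the first omitted terms.

In $S_1$, the terms $n\le5$ give $0.11948439627$ and the tail gives $0.01510480027$.

For $S_3$, write $\int_0^nx^2\mu'(x)\,dx=\frac{\zeta(3)}{4\pi^2}-\frac n{12}+r_n$, where $r_n=-\int_n^\infty x^2\nu'(x)\,dx$. Small $n$ follow from the recurrence of the digamma function and from
\[
\int_0^1\!dt\,t^k\psi(1+t)=0,\quad1-\tfrac\ell2,\quad\tfrac23-\tfrac\ell2+\tfrac16Z_1\qquad(k=0,1,2)\,.
\]
One finds
\[
-10^3\,r_{1,\dots,4}=7.4335918,\quad4.0216077,\quad2.7318112,\quad2.0634206\,,
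\]
and $\sum_{n\ge5}r_n/n^3=-2.96284\times10^{-5}$.

For $R_3$ and $R_5$, the partial fractions of $\psi$ give
\begin{equation}
\nu'\Big(\frac n{1+w}\Big)=\nu'(n)-\frac w{2n}+\frac{2w+w^2}{12n^2}+\sum_{k\ge1}(-w)^k\Big[\sum_{i\ge1}\frac{n\,i^{k-1}}{(i+n)^{k+1}}-\frac1k\Big].
\end{equation}
The inner sums are finite combinations of zeta values, and the $c_k$ follow from Eq.~\eqref{fn}. For $n=1$ and $k=0,\dots,10$,
\begin{align*}
2000\,c_k={}&6.117668,\ -2.738074,\ 0.456782,\ 0.320481,\ -0.382684,\ 0.240901,\\
&-0.102500,\ 0.018322,\ 0.018461,\ -0.026874,\ 0.022489\,.
\end{align*}
The contributions to Eq.~\eqref{vals} are
\begin{center}
\begin{tabular}{c|cccc}
 & $n=1$ & $n=2$ & $n=3$ & $n\ge4$\\\hline
$10^6R_3$ & 482.180 & 6.641 & 0.456 & 0.086\\
$10^6R_5$ & 7.33419 & 0.09313 & 0.00622 & 0.00115
\end{tabular}
\end{center}

\section{Cross-checks}\label{se:checks}

Our values $B=0.058739246$ and $C=0.003496041$ match the numerical integrals $0.058739245719$ and $0.003496$ of Ref.~\cite{S}. Our $A=9.57630617$ exceeds the number given there by $4\times10^{-7}$.

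The difference between Eq.~\eqref{m} and Ref.~\cite{GS} has two sources.

The first is a sign in App.~D.2 of that paper. Its general zero-mode kernel contains ${}_2F_1(\frac d2-s,1-s;\frac d2;y^2/x^2)$, which equals $1-y^2/(5x^2)$ at $d=5$, $s=2$. The special case listed there has a plus sign instead. It enters the contribution
\begin{equation}
X_\pm=-\frac2{75}\int_0^\infty\!dx\int_0^x\!dy\,\frac{5x^2\pm y^2}{x^6y^3}\Big[x^5(\coth x-1)\chi(y)+(x\leftrightarrow y)\Big],
\end{equation}
where $\chi(y)=2y\coth y-5+y^2(2+y\coth y)/\sinh^2y$. For $-3<a<0$ one has
\[
\chi(y)=\int_{(a)}du\,2^{-u}\Gamma(u)\zeta(u)(u+1)(u+4)\,y^{1-u}\,,
\]
and both integrations become elementary. With $\int_{(1/2)}du\,h(u)=2\int_0^\infty dt\,(\frac1{e^t-1}-\frac1t)^2=2e_1-1$,
\begin{align}
15X_\pm&=\int_{(-3/2)}du\,h(u)\,\frac{u+4}{u+2}\mp\int_{(-1/2)}du\,h(u)\,\frac{1+u}{1-u}\nn
&=5W_{5/2}-\tfrac12-\tfrac{\pi^2}{12}\mp\big(W_{1/2}-3e_1-1\big)\,.
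\end{align}
This gives $X_+=-0.00891126$, which is the number quoted in Ref.~\cite{GS}. The wrong sign was therefore used in the evaluation. Correcting it adds $X_--X_+=0.00082252$ to $m$.

The second source is the set of five numerical integrals $V_I^{\rm f}$ in App.~D.1.1 of that paper. Together they represent $4\SI_P'\Pi^T_{\mu\nu}\Pi^T_{\mu\nu}/P^6$, where $\Pi_{\mu\nu}=[Q_\mu Q_\nu]$. The derivation in Sec.~\ref{se:two} holds at fixed $P_0$, and also when the sum over $Q_0$ or $R_0$ is replaced by an integral. It therefore applies to the thermal parts alone. Since $[(K_1-K_2)^4]=4\Pi_{\mu\nu}\Pi_{\mu\nu}-2I_1P^2\Pi+2I_1^2$, the five numbers must add up to
\begin{equation}
\tfrac12B+\tfrac1{36}\zeta(3)-6R_5=0.06271548\,.
\end{equation}
The quoted values add up to $0.06243246$, which is too small by $0.00028302$.

That these values contain an error can also be seen without our identity. The seven-dimensional entry is the integral of a square with positive weight. Split the squared function into its leading $1/P^2$ term and a remainder, and drop the square of the remainder. The Fourier transforms of Ref.~\cite{GS} then give the lower bound
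\begin{equation}
\frac{5\zeta(3)}{288}-\frac1{72}\sum_{n\ge1}\Big[n\,\nu'''(n)+10\,\nu''(n)+\frac{40}n\,\nu'(n)\Big]=0.019079\,,
\end{equation}
which the quoted value $0.01888983$ violates.

The unrounded pieces listed in Ref.~\cite{GS} sum to $-5.85765932$. With the two corrections,
\begin{equation}
-5.85765932+0.00082252+0.00028302=-5.85655378\,,
\end{equation}
in agreement with Eq.~\eqref{m} to $10^{-8}$. The two calculations use different decompositions, so this tests Eq.~\eqref{master} and our values of $y_{BB}$, $y_{BT}$ and $y_0$.

\end{document}
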